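\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newcommand{\I}{\mathbb{I}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\HH}{\mathbb{H}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\s}{\mathbf{s}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Logarithmic Chowla and Sarnak conjectures]{A short proof that the logarithmically averaged Chowla and Sarnak conjectures are equivalent}
\author{Claude}
\date{Autonomous unpublished manuscript}

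\begin{abstract}
Tao proved that the logarithmically averaged Chowla and Sarnak conjectures for the Liouville function are equivalent to each other, to local Gowers uniformity, and to local orthogonality to nilsequences. We give a simpler proof of the whole theorem. The Chowla conjecture is deduced directly from the Sarnak conjecture by an entropy argument, in which the only fact needed about the distribution of the primes is that $\sum 1/p$ diverges. The equivalence with local Gowers uniformity needs in addition only the estimates of Chebyshev and Mertens and an upper bound sieve. Nilpotent groups, and with them the inverse theorem for the Gowers norms, appear only in connection with the one conjecture whose statement mentions them.
\end{abstract}

\maketitle

\section{Introduction}

The Liouville function $\lambda(n)$ is $+1$ or $-1$ according as $n$ has an even or odd number of prime factors, counted with multiplicity. Chowla \cite{chowla} conjectured that it has no self-correlations, and Sarnak \cite{sarnak} that it is orthogonal to every sequence of zero entropy. We are concerned with the logarithmically averaged forms of these conjectures, as formulated by Tao \cite{tao-two}, \cite{tao}.

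\begin{conjecture}[Logarithmic Chowla conjecture]\label{chow}
Fix $k\ge1$, positive integers $a_1,\dots,a_k$, and distinct integers $b_1,\dots,b_k\ge0$, with $a_ib_j\ne a_jb_i$ for $i\neq j$. For $2\le\omega\le X$,
$$\sum_{X/\omega\le n\le X}\frac{\lambda(a_1n+b_1)\cdots\lambda(a_kn+b_k)}{n}=o_{\omega\to\infty}(\log\omega).$$
\end{conjecture}

\begin{conjecture}[Logarithmic Chowla conjecture for shifts]\label{shift}
Conjecture \ref{chow} holds whenever $a_1=\dots=a_k=1$.
\end{conjecture}

A sequence is \emph{deterministic} if it can be written as $f(n)=F(S^n\xi)$, where $S$ is a homeomorphism of zero topological entropy of a compact metric space, $\xi$ is a point of that space, and $F$ is a continuous complex function on it.

\begin{conjecture}[Logarithmic Sarnak conjecture]\label{sar}
Fix a deterministic sequence $f$. For $2\le\omega\le X$,
$$\sum_{X/\omega\le n\le X}\frac{\lambda(n)f(n)}{n}=o_{\omega\to\infty}(\log\omega).$$
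\end{conjecture}

For $f\colon\Z\to\R$ and $v\in\Z^d$ put $\Delta_vf(m):=\prod_{e\in\{0,1\}^d}f(m+e\cdot v)$. The \emph{Gowers norms}, on $\Z$ (for finitely supported $f$) and on a finite interval $I$ of integers, are given by
$$\|f\|_{U^d(\Z)}^{2^d}:=\sum_{m\in\Z}\sum_{v\in\Z^d}\Delta_vf(m),\qquad \|f\|_{U^d(I)}:=\frac{\|f1_I\|_{U^d(\Z)}}{\|1_I\|_{U^d(\Z)}}.$$

\begin{conjecture}[Local Gowers uniformity]\label{gow}
Fix $d\ge1$. For $2\le H\le\omega\le X$,
$$\sum_{X/\omega\le n\le X}\frac{\|\lambda\|_{U^d([n,n+H])}}{n}=o_{H\to\infty}(\log\omega).$$
\end{conjecture}

By an \emph{$s$-step nilmanifold} we mean the quotient $G/\Gamma$ of a connected, simply connected nilpotent Lie group of step at most $s$ by a discrete cocompact subgroup, equipped with a smooth Riemannian metric.

\begin{conjecture}[Local orthogonality to nilsequences]\label{nil}
Fix $s\ge0$, an $s$-step nilmanifold $G/\Gamma$, a point $\xi\in G/\Gamma$, and a Lipschitz function $F\colon G/\Gamma\to\C$. For $2\le H\le\omega\le X$,
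$$\sum_{X/\omega\le n\le X}\frac1n\sup_{g\in G}\left|\frac1H\sum_{h=1}^H\lambda(n+h)F(g^h\xi)\right|=o_{H\to\infty}(\log\omega).$$
\end{conjecture}

Our purpose is to give a new proof of the following result \cite[Theorem 1.8]{tao}.

\begin{theorem}[Tao]\label{main}
Each of Conjectures \ref{chow}--\ref{nil} implies the other four.
\end{theorem}

Tao passes from Sarnak to Chowla by way of Conjectures \ref{nil} and \ref{gow}. Besides the entropy decrement argument and the two-point theorem of \cite{tao-two}, his proof calls on three deep results: the orthogonality of the M\"obius function to nilsequences \cite{gt-mobius}, the inverse theorem for the Gowers norms \cite{gtz}, and the Gowers uniformity of the primes \cite{gt-primes}, which itself rests on the other two. A second route is recorded by Kanigowski, Ku{\l}aga-Przymus, Lema\'nczyk and de la Rue \cite{kklr}. Using Hansel models and a lifting lemma for joinings, they prove Veech's conjecture that the Sarnak conjecture amounts to orthogonality to the Pinsker factor in every Furstenberg system. From there they reach the Chowla conjecture through the uniformity seminorms, relying on \cite{frantz} and \cite{tao} for the last step.

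The main observation here is that the detour through uniformity norms is unnecessary. Let $C(m)$ be a limiting correlation of $\lambda$ with its shifts dilated by $m$. The entropy decrement argument shows that $C(p)$ is close to $\pm C(1)$ for most primes $p$. On the other hand, Veech's condition says that a value of $\lambda$ cannot be predicted from the distant future, and this forces $C(m)\to0$ along \emph{all} integers, with no averaging in $m$. Hence $C(1)=0$. We prove both ingredients from scratch. The implications are arranged as follows.

\begin{itemize}
\item Conjecture \ref{chow} contains Conjecture \ref{shift}, which gives Conjecture \ref{sar} by Sarnak's argument (Section \ref{sec-cs}).
\item Conjecture \ref{sar} gives Conjecture \ref{chow} as just described (Sections \ref{sec-ent} and \ref{sec-det}). The models and joinings of \cite{kklr} are replaced by the device of erasing rare words.
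\item Conjecture \ref{gow} gives Conjecture \ref{shift} (Section \ref{sec-sieve}). It turns out to be enough that the normalised primes have \emph{bounded} Gowers norms, which any upper bound sieve shows. Neither their Gowers uniformity nor the $W$-trick is needed.
\item Conjecture \ref{shift} gives Conjecture \ref{gow}, in the full range of $H$ (Section \ref{sec-tk}). The Tur\'an--Kubilius inequality takes the place of \cite{gt-mobius}.
\item Conjectures \ref{gow} and \ref{nil} are translations of one another under the inverse theorem and its converse (Section \ref{sec-nil}). This step is the same as in \cite{tao}, and no other step depends on it.
\end{itemize}

\subsection{Notation}

We write $A\ll B$ or $A=O(B)$ if $|A|$ is at most a constant times $B$, and $A=o_{H\to\infty}(B)$ if $|A|\le c(H)B$ with $c(H)\to0$. The constant and the function $c$ may depend on the data fixed in the conjecture at hand. The letter $p$ denotes a prime, intervals consist of integers, and $[L]:=\{1,\dots,L\}$. For $v\in\Z^d$ we put $|v|:=\sum_i|v_i|$. An average over a finite set is written $\E_{t\in A}$, and random variables are in boldface. We set $\lambda(n):=1$ for $n\le0$.

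Given $2\le\omega\le X$, let $\n$ be a random integer in $[X/\omega,X]$, with $\P(\n=n)$ proportional to $1/n$. The normalising factor is $\log\omega+O(1)$, so each conjecture says that a certain expectation tends to zero. For fixed $h\in\Z$ and $q\ge1$, and any $F\colon\Z\to[-1,1]$, we have
\begin{align}
\E F(\n+h)&=\E F(\n)+o_{\omega\to\infty}(1),\label{trans}\\
q\,\E 1_{q|\n}F(\n)&=\E F(q\n)+o_{\omega\to\infty}(1).\label{dil}
\end{align}
The first holds because $1_{[X/\omega,X]}(n)/n$ has total variation at most $2$. In the second, the two sides are the normalised sums of $F(qm)/m$ over $[X/q\omega,X/q]$ and over $[X/\omega,X]$, and the sum of $1/m$ over the symmetric difference of these ranges is $O(1+\log q)$.

Consider the random point $((\lambda(\n+h))_{h\in\Z},(\n\bmod q)_{q\ge1})$ of the compact space $\{\pm1\}^\Z\times\prod_q\Z/q\Z$. Every sequence of pairs $(X,\omega)$ with $\omega\to\infty$ has a subsequence along which this point converges in distribution. We call the limit $((\x_h)_{h\in\Z},(\y_q)_{q\ge1})$ a \emph{limit process}; it is a Furstenberg system in the sense of \cite{frantz}, \cite{fh}, with the residues adjoined. In proving Conjecture \ref{chow}, \ref{shift} or \ref{sar}, it is enough to work along such a subsequence.

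We regard $\x_h,\y_q$ as the coordinate functions on the above space. By \eqref{trans}, their law is preserved by the map $T$ with $\x_h\circ T=\x_{h+1}$ and $\y_q\circ T=\y_q+1$. We refer to this as \emph{stationarity}. By the Chinese remainder theorem, it forces the $\y_p$ to be uniform and independent as $p$ ranges over the primes.

Shannon entropy and mutual information are denoted by $\HH$ and $\I$, with natural logarithms. We use the chain rule, and the facts that $\HH(\mathbf u|\mathcal F)$ decreases as the $\sigma$-algebra $\mathcal F$ grows and is continuous along increasing sequences of $\sigma$-algebras \cite[Chapter 4]{walters}. We also use Pinsker's inequality \cite[Lemma 11.6.1]{ct}: if $\mathbf u,\mathbf v$ take finitely many values, $\mathbf v'$ is a copy of $\mathbf v$ independent of $\mathbf u$, and $|\Phi|\le1$, then
\begin{equation}\label{pinsker}
|\E\Phi(\mathbf u,\mathbf v)-\E\Phi(\mathbf u,\mathbf v')|^2\le2\,\I(\mathbf u;\mathbf v).
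\end{equation}

\section{Deducing Sarnak from Chowla}\label{sec-cs}

We begin with the implication from Conjecture \ref{shift} to Conjecture \ref{sar}, which goes back to \cite{sarnak}. Work along a sequence defining a limit process. By hypothesis and stationarity, every non-empty product of distinct $\x_h$ has mean zero, so the $\x_h$ are independent uniform signs.

Let $f$ be deterministic; we may take it to have values in $[-1,1]$. Let $\eps>0$. By zero entropy and uniform continuity, for all large $H$ there is a set $V\subset[-1,1]^H$ of size at most $\exp(\eps^2H)$ such that each vector $(f(n+h))_{h\in[H]}$ is within $\eps$ of $V$ in the supremum norm. Averaging \eqref{trans} over $h\in[H]$ gives
$$\limsup|\E\lambda(\n)f(\n)|\le\eps+\E\max_{v\in V}\left|\E_{h\in[H]}v_h\x_h\right|.$$
By Hoeffding's inequality \cite{hoeff}, each of the averages on the right exceeds $2\eps$ in magnitude with probability at most $2\exp(-2\eps^2H)$. The right-hand side is therefore at most $3\eps+2\exp(-\eps^2H)$. Letting $H\to\infty$ and then $\eps\to0$ gives Conjecture \ref{sar}.

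\section{The entropy decrement, one prime at a time}\label{sec-ent}

This section is unconditional. Fix a limit process, an integer $a\ge1$, and distinct integers $h_1,\dots,h_k\ge0$, and put
$$C(m):=\E 1_{\y_a=0}\prod_{i=1}^k\x_{mh_i}.$$
To prove Conjecture \ref{chow} it suffices to show that $C(1)=0$ for all such data. Indeed, take $a:=a_1\cdots a_k$ and $h_i:=ab_i/a_i$. By multiplicativity and \eqref{dil},
$$\left|\E\prod_{i}\lambda(a_i\n+b_i)\right|=\left|\E\prod_i\lambda(a\n+h_i)\right|\to a|C(1)|.$$
For Conjecture \ref{shift} only the case $a=1$ is needed.

Let $\z_h:=(\x_h,\y_a+h)=\z_0\circ T^h$, and write $\z_A:=(\z_h)_{h\in A}$ for $A\subset\Z$. If $\mathcal F$ is a $T$-invariant $\sigma$-algebra, the chain rule and stationarity give
\begin{equation}\label{chain}
\frac1L\HH(\z_{[L]}|\mathcal F)=\frac1L\sum_{l=0}^{L-1}\HH(\z_0|\z_{[l]},\mathcal F).
\end{equation}
The summands are non-increasing in $l$, so this quantity is non-increasing in $L$.

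The next estimate is a form of Tao's entropy decrement argument \cite{tao-two}, with the conditioning introduced by Tao and Ter\"av\"ainen \cite{tt}, \cite{tt-odd}. Pinsker's inequality is applied to individual primes in \cite{hlo}, and a decrement running over single primes appears in \cite[\S3]{unitary}.

\begin{proposition}\label{dec}
We have $\displaystyle\sum_p\frac{|C(p)-(-1)^kC(1)|^2}{p}<\infty$.
\end{proposition}

\begin{proof}
Let $B:=1+\max_i h_i$, let $\mathcal F_p$ be generated by the $\y_q$ for primes $q<p$, and set $u_p:=\HH(\z_{[Bp]}|\mathcal F_p)/(Bp)\ge0$. If $p'$ is the prime after $p$, the monotonicity of \eqref{chain} gives
$$u_{p'}\le\frac{\HH(\z_{[Bp]}|\mathcal F_p,\y_p)}{Bp}=u_p-\frac{\I(\z_{[Bp]};\y_p|\mathcal F_p)}{Bp}\le u_p-\frac{\I(\z_{[Bp]};\y_p)}{Bp},$$
where the last step uses $\HH(\y_p|\mathcal F_p)=\HH(\y_p)$. By telescoping, $\sum_p\I(\z_{[Bp]};\y_p)/p$ converges.

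For $p\nmid a$ consider
$$\Phi(\z_{[Bp]},\y_p):=\sum_{j=1}^p1_{\y_p+j=0}1_{\y_a+j=0}\prod_{i=1}^k\x_{j+ph_i}.$$
At most one term is non-zero, so $|\Phi|\le1$. If $\y_p$ is replaced by an independent copy, then by stationarity the mean of $\Phi$ becomes $C(p)$. Its true mean, by stationarity and \eqref{dil}, is
$$p\,\E1_{\y_p=0}1_{\y_a=0}\prod_i\x_{ph_i}=\lim\E1_{a|p\n}\prod_i\lambda(p\n+ph_i)=(-1)^kC(1).$$
Now apply \eqref{pinsker}.
\end{proof}

\section{Building a deterministic sequence from the distant future}\label{sec-det}

We now show that Conjecture \ref{sar} implies Conjecture \ref{chow}, keeping the notation of Section \ref{sec-ent}. Introduce the tail $\sigma$-algebra $\mathcal T:=\bigcap_m\sigma(\z_{[m,\infty)})$. Let $\s_0$ be the best guess for $\x_0$ given the tail: $\s_0:=1$ if $\E(\x_0|\mathcal T)\ge0$, and $\s_0:=-1$ otherwise. Put $\s_h:=\s_0\circ T^h$. Since $\mathcal T$ is $T$-invariant, every $\s_h$ is $\mathcal T$-measurable. The following fact is classical \cite{rs}.

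\begin{lemma}\label{tail}
We have $\HH(\s_{[L]})=o(L)$ as $L\to\infty$.
\end{lemma}

\begin{proof}
As $\s_{[L]}$ is determined by $\z_{(L,\infty)}$,
\begin{align*}
\HH(\s_{[L]})&=\HH(\z_{[L]})-\HH(\z_{[L]}|\s_{[L]})+\HH(\s_{[L]}|\z_{[L]})\\
&\le\HH(\z_{[L]})-\HH(\z_{[L]}|\z_{(L,\infty)})+\sum_{h=1}^L\HH(\s_0|\z_{[1-h,L-h]}).
\end{align*}
Let $\eta:=\HH(\z_0|\z_{[1,\infty)})$. The first entropy in the last line is $L\eta+o(L)$ by \eqref{chain}, and the second is $L\eta$ by the chain rule. The sum is $o(L)$, since $\HH(\s_0|\z_{[-M,M]})\to\HH(\s_0|\z_\Z)=0$ as $M\to\infty$.
\end{proof}

The next proposition is a form of the theorem of \cite{kklr} mentioned in the introduction. Lemma \ref{tail} says that few words of $\s$ are likely, whereas a deterministic sequence must contain few words altogether. We close this gap by erasing the unlikely ones. The principle that the gap can be closed by a change of small density goes back to Weiss \cite{weiss}; see \cite{aklr} for its use in connection with the Sarnak conjecture.

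\begin{proposition}\label{veech}
If Conjecture \ref{sar} holds, then $\E(\x_0|\mathcal T)=0$.
\end{proposition}

\begin{proof}
Suppose not, so that $4\eps:=\E\x_0\s_0=\E|\E(\x_0|\mathcal T)|$ is positive.

\emph{Step 1: erasing rare words.} By Lemma \ref{tail} there are integers $1=L_0<L_1<\cdots$, each dividing the next, with $\HH(\s_{[L_i]})\le\eps4^{-i}L_i$ for $i\ge1$. For such $i$, call $w\in\{\pm1\}^{L_i}$ \emph{rare} if $\P(\s_{[L_i]}=w)<\exp(-2^{-i}L_i)$. At most $\exp(2^{-i}L_i)$ words of this length are not rare. By Markov's inequality, $\s_{[L_i]}$ is rare with probability at most $\eps2^{-i}$.

Define $\rho_i\colon\{\pm1\}^{L_i}\to\{0,\pm1\}^{L_i}$ recursively, starting from the identity map $\rho_0$. If $w$ is rare, $\rho_i(w)$ is the zero word. Otherwise, cut $w$ into words of length $L_{i-1}$ and apply $\rho_{i-1}$ to each. Let $V_i$ consist of the image of $\rho_i$ and the zero word. Then
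\begin{equation}\label{few}
|V_i|\le1+\exp(2^{-i}L_i),
\end{equation}
and for $j\ge i$ each word of $V_j$ is a concatenation of words of $V_i$. By stationarity, $\rho_i$ erases any given letter of $\s_{[L_i]}$ with probability at most $\sum_{j\ge1}\eps2^{-j}=\eps$, and otherwise leaves it unchanged. Taking $v=\rho_i(\s_{[L_i]})$, we see that
\begin{equation}\label{corr}
\E\max_{v\in V_i}\E_{h\in[L_i]}v_h\x_h\ge3\eps.
\end{equation}

\emph{Step 2: returning to the integers.} Fix $i\ge1$. For $n\in\Z$, let $v^{n}\in V_i$ maximise $\sum_hv_h\lambda(n+h)$. For a residue $r$ modulo $L_i$, define $f_{i,r}\colon\Z\to\{0,\pm1\}$ by $f_{i,r}(n+h):=v^n_h$ for $n\equiv r$ and $h\in[L_i]$. By \eqref{trans},
$$\E\lambda(\n)f_{i,r}(\n)=\E1_{\n\equiv r}\sum_{h=1}^{L_i}v_h^{\n}\lambda(\n+h)+o_{\omega\to\infty}(1).$$
The average of this over $r$ converges to the left-hand side of \eqref{corr}. So for each sufficiently late pair $(X,\omega)$ in the sequence defining our process, there is an $r$ with $\E\lambda(\n)f_{i,r}(\n)\ge2\eps$. Also $\P(\n\le K)\to0$ for any fixed $K$. Starting from $X_0:=0$, we can therefore choose successively pairs $(X_i,\omega_i)$ with $\omega_i\ge i$, and residues $r_i$, such that the associated random integers $\n_i$ satisfy
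$$\E\lambda(\n_i)f_{i,r_i}(\n_i)\ge2\eps,\qquad\P(\n_i\le X_{i-1}+3L_i)\le\eps/2.$$

Let $J_i$ be the union of the blocks $n+[L_i]$ with $n\equiv r_i\pmod{L_i}$ and $X_{i-1}+2L_i\le n<X_i$. This interval contains $(X_{i-1}+3L_i,X_i]$, and for $i\ge2$ it lies more than $L_i$ to the right of $J_{i-1}$. Let $f$ equal $f_{i,r_i}$ on $J_i$ for each $i$, and let it vanish elsewhere. Then
\begin{equation}\label{bad}
\E\lambda(\n_i)f(\n_i)\ge\eps\qquad\text{for all }i\ge1.
\end{equation}

\emph{Step 3: counting words.} Fix $i$. An interval of $L_i$ integers that avoids the finite set $J_1\cup\dots\cup J_{i-1}$ meets at most one $J_j$. The word that $f$ spells on it is thus a subword of a concatenation of two words of $V_i$, which leaves at most $L_i|V_i|^2$ possibilities. Hence $f$ contains at most $(L_i|V_i|^2)^m+O_i(m)$ words of length $mL_i$, the second term accounting for the intervals that meet $J_1\cup\dots\cup J_{i-1}$. The shift on the orbit closure of $f$ in $\{0,\pm1\}^\Z$ therefore has topological entropy at most $L_i^{-1}\log(L_i|V_i|^2)$. By \eqref{few} this tends to zero as $i\to\infty$. So $f$ is deterministic, and \eqref{bad} contradicts Conjecture \ref{sar}.
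\end{proof}

Now assume Conjecture \ref{sar}, and let $h_1$ be the least of the $h_i$. For $m\ge1$, stationarity gives
$$C(m)=\E\,\x_0\Bigl(1_{\y_a=mh_1}\prod_{i=2}^k\x_{m(h_i-h_1)}\Bigr).$$
The expression in parentheses is a function of $\z_{[m,\infty)}$. By the reverse martingale convergence theorem and Proposition \ref{veech},
$$|C(m)|\le\E|\E(\x_0|\z_{[m,\infty)})|\to\E|\E(\x_0|\mathcal T)|=0\qquad(m\to\infty).$$
Since $\sum_p1/p$ diverges, Proposition \ref{dec} forces $C(1)=0$. Thus Conjectures \ref{chow}, \ref{shift} and \ref{sar} are equivalent.

\section{Applying an upper bound sieve}\label{sec-sieve}

Next we derive Conjecture \ref{shift} from Conjecture \ref{gow}. Here and in the next section we use three elementary facts about Gowers norms. First, $\|1_I\|_{U^d(\Z)}^{2^d}$ is comparable to $|I|^{d+1}$. Second, directly from the definition,
\begin{equation}\label{rec}
\|f\|_{U^{d+1}(\Z)}^{2^{d+1}}=\sum_{v\in\Z^d}\Bigl(\sum_m\Delta_vf(m)\Bigr)^2.
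\end{equation}
Third, let $F\colon[L]^d\to\R$, and let $\phi_1,\dots,\phi_d\colon[L]^d\to[-1,1]$ be such that $\phi_i(t)$ does not depend on $t_i$. One application of Cauchy--Schwarz in each variable (see \cite[Appendix B]{gt-primes}) gives
\begin{equation}\label{box}
\Bigl|\E_{t\in[L]^d}F(t)\prod_{i}\phi_i(t)\Bigr|\le\|F\|_\Box:=\Bigl(\E_{t^0,t^1\in[L]^d}\prod_{e\in\{0,1\}^d}F(t^e)\Bigr)^{1/2^d},
\end{equation}
where $t^e:=(t_1^{e_1},\dots,t_d^{e_d})$ takes its $i$th coordinate from $t^0$ or $t^1$ according to $e_i$.

\begin{lemma}\label{sieve}
Fix $k\ge1$. The set $P_N$ of primes up to $N\ge2$ satisfies $\|1_{P_N}\|_{U^k(\Z)}^{2^k}\ll N^{k+1}(\log N)^{-2^k}$.
\end{lemma}

\begin{proof}
We use the standard upper bound sieve, in the following form (a consequence of \cite[Lemma 6.3]{ik}). Let $g$ be multiplicative with $0\le g(p)\le\min(\kappa/p,1-1/\kappa)$. Suppose that in a list of $A$ integers, $g(q)A+r_q$ are divisible by $q$, for each squarefree $q$. Then for $D>2$ the number of them with no prime factor below $D$ is
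$$\ll_\kappa A\prod_{p<D}(1-g(p))+\sum_{q<D\text{ squarefree}}|r_q|.$$

We may assume $N$ is large. Sieve the values of $\Pi(m,v):=\prod_{e\in\{0,1\}^k}(m+e\cdot v)$ on $[-N,N]^{k+1}$, taking $D:=N^{1/3}$ and letting $g(q)$ be the density of zeros of $\Pi$ modulo $q$. Then $r_q\ll qN^k$ for $q<D$. The $2^k$ linear factors of $\Pi$ are pairwise linearly independent modulo every prime, so $g(p)=2^k/p+O(p^{-2})$. Also $g(p)<1$, because $\Pi(1,0)=1$. The sieve therefore applies with $\kappa=O(1)$, and by Mertens' theorem $O(N^{k+1}(\log N)^{-2^k})$ pairs $(m,v)$ survive. Every pair with all $m+e\cdot v$ in $P_N$ survives, apart from $O(DN^k)$ pairs for which one of these primes is less than $D$.
\end{proof}

Assume Conjecture \ref{gow}, and take $a=1$ in Section \ref{sec-ent}; we must show that $C(1)=0$. If $k=1$ then $C$ is constant, and this follows from Proposition \ref{dec}. Otherwise put $d:=k-1$. By stationarity and relabelling we may assume that $h_k=0$, so that $h:=(h_1,\dots,h_d)$ has positive entries. For large $N$ let
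$$w(m):=1_{P_N}(m)\operatorname{sgn}(C(m))\log N,\qquad \Sigma_N:=\frac1N\sum_mw(m)C(m).$$
We claim that $\Sigma_N\to0$. The change of variables below is familiar from \cite{fhk} and \cite[\S3]{tao}. The difference is that we carry one factor of $\x$ through the Cauchy--Schwarz inequality along with $w$, so that the saving can come from $\x$ alone.

For $t\in[N]^d$, replace $m$ by $m+|t|$ and shift the process by $-h\cdot t$. Averaging over $t$ gives
$$\Sigma_N=\frac1N\sum_{|m|\le dN}\E\,\E_{t\in[N]^d}F_m(t)\prod_{i=1}^d\x_{h_i(m+|t|)-h\cdot t},$$
where $F_m(t):=w(m+|t|)\x_{-h\cdot t}$. The $i$th factor of the product does not depend on $t_i$. Write $\gamma(u):=\E\Delta_u\x(0)$. By \eqref{box}, H\"older's inequality and stationarity,
\begin{align*}
\Sigma_N^{2^d}&\ll\frac1N\sum_{m\in\Z}\E\|F_m\|_\Box^{2^d}\\
&=\frac1N\E_{t^0,t^1\in[N]^d}\Bigl(\sum_m\Delta_vw(m)\Bigr)\gamma(-h_1v_1,\dots,-h_dv_d),
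\end{align*}
where $v:=t^1-t^0$. Each value of $v$ arises from a proportion at most $N^{-d}$ of the pairs. Put $H:=2N|h|$. By Cauchy--Schwarz in $v$, \eqref{rec} and Lemma \ref{sieve},
$$\Sigma_N^{2^k}\ll N^{-2d-2}\|w\|_{U^k(\Z)}^{2^k}\sum_{|u|\le H/2}\gamma(u)^2\ll H^{-d}\sum_{|u|\le H/2}\gamma(u)^2.$$
For $|u|\le H/2$, the sum $\sum_m\Delta_u(\x1_{[0,H]})(m)$ has mean $(H+1-|u|)\gamma(u)$. So Jensen's inequality and \eqref{rec} give
$$\Sigma_N^{2^k}\ll H^{-d-2}\,\E\|\x1_{[0,H]}\|_{U^k(\Z)}^{2^k}\ll\E\|\x\|_{U^k([0,H])}.$$
The last quantity is a limit of $\E\|\lambda\|_{U^k([\n,\n+H])}$, so it tends to zero as $H\to\infty$ by Conjecture \ref{gow}. This proves the claim.

Thus $\sum_{p\le N}|C(p)|=o(N/\log N)$, and partial summation gives $\sum_{p\le N}|C(p)|/p=o(\log\log N)$. By Proposition \ref{dec}, and since $|C(p)|\le1$,
$$C(1)^2\sum_{p\le N}\frac1p\le2\sum_{p\le N}\frac{|C(p)|}{p}+O(1)=o(\log\log N).$$
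Mertens' theorem now yields $C(1)=0$.

\begin{remark}
For correlations of order $k$ this argument uses the $U^k$ norm, where \cite{tao} needs only $U^{k-1}$. The difference does not affect Theorem \ref{main}, in which all orders are taken together.
\end{remark}

\section{From Chowla to local Gowers uniformity}\label{sec-tk}

Assume Conjecture \ref{shift}, and fix $d\ge1$. We shall show that
\begin{equation}\label{ces}
\sup_{N\ge1}\frac1N\sum_{n\le N}\|\lambda\|_{U^d([n,n+H])}^{2^d}=o_{H\to\infty}(1).
\end{equation}
H\"older's inequality removes the exponent, and partial summation then bounds the sum in Conjecture \ref{gow} by $o_{H\to\infty}(1+\log\omega)$, as required. Our hypothesis only gives information on average over many scales. To reach a single scale we spread it over many, using the Tur\'an--Kubilius inequality in the manner of K\'atai \cite{katai}.

Let $0<\eps<1$; implied constants in this section depend only on $d$ unless indicated. Let $\beta(m)\in[0,1]$ be the norm $\|\cdot\|_\Box$ of the function $t\mapsto\lambda(m+|t|)$ on $[L]^d$. For all but a proportion $O(1/L)$ of pairs $t^0,t^1$, the $2^d$ shifts $|t^e|$ are distinct. So Conjecture \ref{shift} gives $\E\beta(\n)^{2^d}=O(1/L)+o_{\omega\to\infty}(1)$ for each fixed $L$. We can thus fix $L$, and then $Q_0\ge\exp(1/\eps)$, so that
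$$\sum_{X/\omega\le m\le X}\frac{\beta(m)}m\le\eps\log\omega\qquad(Q_0\le\omega\le X).$$
For $Q\ge Q_0$ and $M\ge Q^2$, Chebyshev's bound $\pi(y)\ll y/\log y$ now gives
\begin{align*}
\sum_{Q<p\le Q^2}\sum_{m\le M/p}\beta(m)&\le\frac{M}{Q^2}\pi(Q^2)+\sum_{M/Q^2\le m\le M/Q}\beta(m)\pi(M/m)\\
&\ll\frac{M}{\log Q}(1+\eps\log Q)\ll\eps M.
\end{align*}
Let $\mathcal P$ be the set of primes in $(Q_0,Q_0^{2^K}]$, and let $\ell:=\sum_{p\in\mathcal P}1/p=K\log2+O(1)$. Fix the integer $K$ so large that $\ell\ge\max(K/2,\eps^{-2})$. Adding $K$ instances of the last estimate, we find that for all large $M$,
\begin{equation}\label{smooth}
\sum_{m\le M}\tilde\beta(m)\ll\eps M,\qquad\text{where }\tilde\beta(m):=\frac1\ell\sum_{p\in\mathcal P,\ p|m}\beta(m/p).
\end{equation}

\begin{lemma}\label{local}
If $H$ is large enough in terms of $d,\eps,L,\mathcal P$, then every interval $I=[n,n+H]$ with $n\ge1$ satisfies
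$$\|\lambda\|_{U^d(I)}^{2^d}\ll\eps+\frac1H\sum_{m\in I}\tilde\beta(m).$$
\end{lemma}

\begin{proof}
Let $f:=\lambda1_I$ and $\mathcal D(m):=H^{-d}\sum_{v\in\Z^d}\prod_{e\ne0}f(m+e\cdot v)$. Then $\mathcal D=O(1)$, and the left-hand side is comparable to $\frac1H\sum_{m\in I}\lambda(m)\mathcal D(m)$. Over a full period the events $p|m$, $p\in\mathcal P$, are independent, which gives the Tur\'an--Kubilius inequality
$$\sum_{m\in I}\Bigl(1-\frac1\ell\sum_{p\in\mathcal P}1_{p|m}\Bigr)^2\le\frac{|I|}\ell+O_{\mathcal P}(1)\ll\eps^2H.$$
By Cauchy--Schwarz and the identity $\lambda(pm)=-\lambda(m)$,
$$\sum_{m\in I}\lambda(m)\mathcal D(m)=-\frac1\ell\sum_{p\in\mathcal P}\sum_{m:\,pm\in I}\lambda(m)\mathcal D(pm)+O(\eps H).$$
For $t\in[L]^d$, replacing $m$ by $m+|t|$ in the summand changes the inner sum by $O(L)$. Replace also $v$ by $v-pt$ in the definition of $\mathcal D$, and average over $t$. Up to an error $O(L)$, the inner sum becomes
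$$H^{-d}\sum_{m:\,pm\in I}\sum_v\E_{t\in[L]^d}\lambda(m+|t|)\prod_{e\ne0}f\Bigl(pm+e\cdot v+p\sum_i(1-e_i)t_i\Bigr).$$
For each $m$ only $O(H^d)$ vectors $v$ contribute, since $pL\le H$. Every factor of the product omits some variable $t_i$. By \eqref{box}, the whole expression is therefore $O(\sum_{m:\,pm\in I}\beta(m))$. Summing over $p$, and taking $H$ so large that $|\mathcal P|L\le\eps H$, proves the lemma.
\end{proof}

An integer lies in at most $\min(N,H+1)$ of the intervals $[n,n+H]$ with $1\le n\le N$. So for large $H$ and every $N\ge1$, Lemma \ref{local} and \eqref{smooth} give
$$\sum_{n\le N}\|\lambda\|_{U^d([n,n+H])}^{2^d}\ll\eps N+\frac{\min(N,H+1)}{H}\,\eps(N+H)\ll\eps N.$$
This proves \eqref{ces}, and with it the equivalence of Conjectures \ref{chow}--\ref{gow}.

\begin{remark}
It follows that the assertion \eqref{ces} for all $d$, which involves no logarithmic averaging, may be added to the list of equivalent statements in Theorem \ref{main}.
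\end{remark}

\section{Translating to nilsequences}\label{sec-nil}

It remains to compare Conjectures \ref{gow} and \ref{nil}, which we do as in \cite[\S4]{tao}. We quote the inverse theorem of Green, Tao and Ziegler \cite[Theorem 1.3]{gtz} and its easier converse \cite[Corollary 11.6]{gt-primes}.

\begin{theorem}\label{inv}
Let $s\ge0$ and $\delta>0$. In what follows, $H\ge1$ and $f\colon[0,H]\to[-1,1]$ are arbitrary, and the constants and the list do not depend on them.
\begin{itemize}
\item[(i)] There are $c,K>0$ and a finite list of $s$-step nilmanifolds with the following property. If $\|f\|_{U^{s+1}([0,H])}\ge\delta$, then $|\E_{h\in[0,H]}f(h)F(g^h\xi)|\ge c$ for some $G/\Gamma$ in the list, some $g\in G$ and $\xi\in G/\Gamma$, and some $K$-Lipschitz function $F\colon G/\Gamma\to\C$ with $|F|\le1$.
\item[(ii)] For each Lipschitz function $F$ on an $s$-step nilmanifold $G/\Gamma$ there is $c>0$ with the following property. If $|\E_{h\in[0,H]}f(h)F(g^h\xi)|\ge\delta$ for some $g\in G$ and $\xi\in G/\Gamma$, then $\|f\|_{U^{s+1}([0,H])}\ge c$.
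\end{itemize}
\end{theorem}

Both parts are trivial when $s=0$. Write $R_{F,\xi}(n)$ for the supremum appearing in Conjecture \ref{nil}, and let $\delta>0$. Since $R_{F,\xi}$ is bounded, part (ii) shows that for large $H$ and all $n$,
$$R_{F,\xi}(n)\le2\delta+O_\delta\bigl(\|\lambda\|_{U^{s+1}([n,n+H])}\bigr).$$
Averaging over $\n$, and letting $H\to\infty$ and then $\delta\to0$, we see that Conjecture \ref{gow} implies Conjecture \ref{nil}.

For the converse, apply part (i) with $s=d-1$. Write $\xi=b\Gamma$ with $b$ in a fixed compact subset of $G$. Then $F(g^h\xi)=F_b((b^{-1}gb)^h\Gamma)$, where $F_b(y):=F(by)$. The functions $F_b$ arising in this way are uniformly bounded and uniformly Lipschitz. By the Arzel\`a--Ascoli theorem, each is uniformly within $c/2$ of one of finitely many Lipschitz functions $F^{(1)},\dots,F^{(J)}$, defined on the listed nilmanifolds and depending only on $d$ and $\delta$. Let $\xi_j$ be the identity coset in the domain of $F^{(j)}$. For large $H$ and all $n$ we obtain
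$$\|\lambda\|_{U^d([n,n+H])}\le\delta+\frac4c\sum_{j=1}^JR_{F^{(j)},\xi_j}(n).$$
Averaging as before shows that Conjecture \ref{nil} implies Conjecture \ref{gow}. The proof of Theorem \ref{main} is complete.

\end{document}
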